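# Gate Fidelity of the Quantum Fourier Transform from Subpolynomially Many Product-State Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gate fidelity of an arbitrary noisy $n$-qubit quantum Fourier transform can be estimated to any fixed accuracy from $\exp[O(\sqrt{\log n})]$ experiments. Each experiment prepares a product state, applies the gate once, and measures every qubit in a basis chosen in advance. No ancillas, feed-forward or noise model are needed. An infidelity of order $r$ can be estimated to any fixed relative accuracy from $r^{-1}\exp[O(\sqrt{\log(n/r)})]$ experiments, which is optimal up to the subpolynomial factor. With the same resources, earlier efficient methods determine the infidelity only to within a factor of two. For approximate Fourier transforms of fixed bandwidth the cost is independent of $n$. The results are theoretical, and the constants in the asymptotic bounds are large.

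## I. Introduction

The gate fidelity $F$ is the usual first measure of how well a quantum operation has been implemented. Weinstein *et al.* [1] obtained $F=0.64$ for a three-qubit quantum Fourier transform (QFT) by complete process tomography, using all 64 product-operator inputs and single-spin readout pulses. As they noted, this cannot be extended to large registers. Here we ask how many experiments are needed to determine $F$ for any $n$, still using only single-qubit preparation and readout.

Direct fidelity estimation [2,3] is efficient for Clifford gates, but its general guarantee is exponential in $n$, and the QFT is not a Clifford gate. The efficient local methods for the QFT use the fact that it maps both the computational and the Fourier basis to product states. Linden and de Wolf [4] estimate the average error on one of these bases, and recent large demonstrations [5,6] use that basis to benchmark the QFT followed by measurement. Testing both bases gives Hofmann's bounds [7], which were applied to the QFT in Ref. [8]. These leave the infidelity $r=1-F$ uncertain by a factor of two, however many data are taken. Local verification protocols [9,10] likewise give bounds on the fidelity.

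Park *et al.* [11] estimate the fidelity of any phase state at size-independent cost. Applied to the QFT, their method needs a reference register, Bell pairs and an entangling readout. With product measurements alone, Cao and Bai [12] showed that resolving two close fidelities of a Haar-typical state takes $\Theta(n^a)$ copies, with $a$ growing without bound as the resolution improves. We know of no earlier method that estimates the gate fidelity of the QFT to arbitrary fixed accuracy at even polynomial cost using only local operations.

We call it a *run* to prepare a product state, apply the unknown channel $\mathcal E$ once, and measure each qubit in a basis fixed before the run. Preparation and readout are taken to be ideal, and runs to be independent. The channel is arbitrary, so it may contain any combination of the coherent, incoherent and decoherent errors of Ref. [1].

**Theorem.** *Let $0<\epsilon\le1/4$, $0<r_0\le1$ and $0<\delta<1$. There is a nonadaptive procedure that, for every channel $\mathcal E$ on $n$ qubits, returns an estimate $\hat r$ of its infidelity $r$ with respect to the QFT such that*

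$$|\hat r-r|\le\epsilon\max(r,r_0)$$

*with probability at least $1-\delta$. It uses at most*

$$\frac{\log(2/\delta)}{r_0}\,\exp\!\Big[\kappa\,\log^{3/2}(1/\epsilon)\,\sqrt{\log\frac{n}{\epsilon r_0}}\;\Big]\tag{1}$$

*runs, where $\kappa$ is an absolute constant. For a target of bandwidth $w$, defined below, the square root may be replaced by $\sqrt w$.*

Taking $r_0=1$ gives additive accuracy $\epsilon$. For $r\ge r_0$ the accuracy is relative.

Several ingredients come from earlier work. Guessing an outcome and discarding the test when the guess fails was used by Hayashi and Takeuchi [10]. Treating error rates as a population recovery problem follows Flammia and O'Donnell [13]. The Poisson smoothing of an alternating series is that of Orlitsky, Suresh and Wu [14]. The square root in Eq. (1) has the same origin as in approximate inclusion–exclusion [15].

Section II defines the error distribution, and Section III the checks that probe it. Section IV specifies the experiments, and Section V reduces them to a classical model. Section VI constructs the estimator and proves the theorem. Section VII compares the cost with a lower bound, and Section VIII discusses extensions and limitations.

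## II. The Process Matrix of the QFT

Let $N=2^n$, and write input and output labels as $x=\sum_i x_i2^{i-1}$ and $y=\sum_j y_j2^{n-j}$. Consider the gates

$$U=\frac1{\sqrt N}\sum_{x,y}e^{\mathrm i\varphi(x,y)}|y\rangle\langle x|,\qquad \varphi(x,y)=\sum_{1\le i\le j\le n}\theta_{ij}\,x_iy_j,\tag{2}$$

with $\theta_{ii}=\pi$ and the other $\theta_{ij}$ real. Each is unitary. It is obtained by applying, for $j=n,\dots,1$, a Hadamard gate to qubit $j$ followed by conditional phase gates with the qubits $i<j$. The QFT is the case $\theta_{ij}=\pi2^{i-j}$, with its bit reversal absorbed in the labelling of $y$. We say that $U$ has *bandwidth* $w\geq1$ if $\theta_{ij}=0$ whenever $j-i>w$.

Let $|\Omega\rangle=N^{-1/2}\sum_x|x,x\rangle$. The Choi states of $\mathcal E$ and $U$ are

$$\rho=(\mathrm{id}\otimes\mathcal E)(|\Omega\rangle\langle\Omega|),\qquad|\Phi\rangle=(I\otimes U)|\Omega\rangle=D|+\rangle^{\otimes2n},$$

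where $D=\mathrm{diag}(e^{\mathrm i\varphi})$. These states are used only in the analysis. Their $2n$ qubits form a set $V$, with one *input* and one *output* at each of $n$ sites. Input $i$ and output $j$ are *neighbors* if $\theta_{ij}\ne0$. For $a,b\in V$ we write $\theta_{ab}=\theta_{ba}$ for their coupling, which is zero unless they are neighbors.

For $s\subseteq V$, let $\sigma_z^s$ be the product of $\sigma_z$ over $s$. The vectors $|\Phi_s\rangle=\sigma_z^s|\Phi\rangle$ form an orthonormal basis. If $s$ consists of inputs $\alpha$ and outputs $\beta$, then $|\Phi_s\rangle$ is the Choi vector of $\sigma_z^\beta U\sigma_z^\alpha$. Hence

$$p(s)=\langle\Phi_s|\rho|\Phi_s\rangle$$

is the diagonal of the process matrix in this operator basis. It is a probability distribution, and the gate fidelity of Ref. [1] is $F=p(\emptyset)$. We do not assume that $\rho$ is diagonal.

The two basis tests mentioned above fail with probabilities $\Pr(\alpha\neq\emptyset)$ and $\Pr(\beta\ne\emptyset)$. One channel may have both kinds of error together with probability $t$, while another has each kind separately with probability $t$. The two have the same failure probabilities, but their infidelities are $t$ and $2t$. The task is therefore to measure the correlation between $\alpha$ and $\beta$.

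Following Coppersmith [16], let $U_w$ be the QFT with all couplings $j-i>w$ removed. This changes $\varphi$ by at most $\pi n2^{-w}$, and so changes each $|\Phi_s\rangle$ by at most that amount in norm. The corresponding projectors differ in operator norm by no more. Thus, for every channel and every $s$,

$$|p(s)-p_w(s)|\le\pi n2^{-w},\tag{3}$$

where $p_w$ is defined using $U_w$. It therefore suffices to treat targets of bandwidth $w$.

## III. Parity Checks

For $C\subseteq V$ define $K_C=D\sigma_x^CD^\dagger$. These operators commute, and

$$K_C|\Phi_s\rangle=(-1)^{|C\cap s|}|\Phi_s\rangle.\tag{4}$$

They also have a simple local form. Let $v\in\{0,1\}^V$, and flip the bits in $C$. Using

$$(1-v_a)(1-v_b)-v_av_b=\tfrac12(1-2v_a)+\tfrac12(1-2v_b)$$

for couplings inside $C$, we find that $\varphi$ changes by $\sum_{a\in C}(1-2v_a)\vartheta_a$, where

$$\vartheta_a=\sum_{b\notin C}\theta_{ab}v_b+\frac12\sum_{b\in C}\theta_{ab}.\tag{5}$$

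These angles depend only on the bits outside $C$. The observable $\sigma(\vartheta)=\cos\vartheta\,\sigma_x+\sin\vartheta\,\sigma_y$ maps $|v_a\rangle$ to $e^{\mathrm i(1-2v_a)\vartheta}|1-v_a\rangle$. Therefore

$$K_C=\sum_{u\in\{0,1\}^{V\setminus C}}|u\rangle\langle u|\otimes\bigotimes_{a\in C}\sigma\big(\vartheta_a(u)\big).\tag{6}$$

If $\rho$ were physically available and feed-forward were allowed, Eq. (6) could be measured directly. In a run, however, measuring an input of $\rho$ amounts to preparing a state before the gate acts. The angle for an input in $C$ depends on the neighboring outputs outside $C$, whose values do not yet exist. We call these outputs *holes*.

Guessing the holes succeeds with probability $1/2$ for each, and a typical $C$ has of order $n$ of them. The procedure below avoids this exponential cost in two ways. It divides the register so that a wrong guess spoils only one segment, and it extrapolates from checks with few holes.

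## IV. The Segments and the Experiments

Let $U$ have bandwidth $w$, and set

$$M=\lceil\log_2(16/\epsilon)\rceil,\qquad W=Mw,\qquad q=\frac1{2\sqrt W}.$$

Divide the sites into consecutive blocks of length $w$, the last possibly shorter. The *class* of a block is its index modulo $M$. For each proper subset $J$ of the $M$ classes, put

$$a_J=-(-\tfrac12)^{M-|J|},\qquad A=\sum_J|a_J|\le(3/2)^M.$$

Each run consists of the following steps.

1. **Choose the segments.** Draw $J$ with probability $|a_J|/A$. All outputs are *active*, and so are the inputs in blocks whose class is in $J$. Take the first class not in $J$, and cut the register after each block of that class. Each resulting *segment* has at most $W$ sites.

2. **Choose the checks.** Independently in each segment $g$, pick one of three tests, each with probability $1/3$. The test specifies a checked set $C_g$ and a set $H_g$ of holes.
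   - (a) $C_g$ is a uniformly random subset of the segment's outputs, and $H_g=\emptyset$.
   - (b) $C_g$ consists of all its outputs and a uniformly random subset of its active inputs, and $H_g=\emptyset$.
   - (c) As in (b), except that each output is independently moved from $C_g$ to $H_g$ with probability $q$.

3. **Prepare.** Let $S=\bigcup_gC_g$. Guess a uniformly random bit for each hole. Prepare each input outside $S$ in a uniformly random computational state. Prepare each input $a\in S$ in $(|0\rangle+\xi_ae^{-\mathrm i\vartheta_a}|1\rangle)/\sqrt2$ with a uniformly random sign $\xi_a$. Here $\vartheta_a$ is given by Eq. (5) with $C=S$ and the guessed bits.

4. **Apply $\mathcal E$ and measure.** Measure each output outside $S$ in the computational basis. On each output $a\in S$, measure $\sigma(\vartheta_a)$ and call the result $\xi_a$. Here Eq. (5) is evaluated with $C=S$ and the prepared input bits.

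5. **Record the alarms.** Segment $g$ gives an *alarm* if all its holes were guessed correctly and $\prod_{a\in C_g}\xi_a=-1$.

An input couples only to outputs in its own block and the next one. The block just before a cut has no active inputs. Consequently, **every neighbor of an active input is an output of the same segment**. In particular, the guesses supply all the bits needed in step 3, and every setting is known before the run begins.

## V. A Classical Model of the Experiments

We now show that the alarms have the following distribution.

> Draw $s$ from $p$, independently of $J$ and the tests. Each segment then gives an alarm independently, with probability $2^{-|H_g|}$ if $|C_g\cap s|$ is odd and with probability zero otherwise.

Fix $J$, the tests and the guesses. Measuring the inputs of $\rho$ in an orthonormal basis gives each result $|e\rangle$ with probability $1/N$, and leaves the outputs in $\mathcal E(|\bar e\rangle\langle\bar e|)$. Steps 3 and 4 are thus equivalent to a projective measurement of $\rho$, in which $\sigma_z$ is measured outside $S$ and $\sigma(\vartheta_a)$ inside $S$.

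No coupling joins $C_g$ to $C_{g'}$ for $g\neq g'$. Hence, for $a\in C_g$, Eq. (5) gives the same angle with $C=S$ as with $C=C_g$. The angles used for outputs are always those of Eq. (6). The angles used for the inputs of $C_g$ are those of Eq. (6) whenever $H_g$ was guessed correctly. An alarm in $g$ therefore corresponds to the projector

$$\Pi_g\,\frac{I-K_{C_g}}2,$$

where $\Pi_g$ projects the qubits in $H_g$ onto their guessed values.

The probability of a pattern of alarms is the expectation in $\rho$ of a product of these commuting projectors and their complements. Each factor depends only on its own segment's guess. The guesses are independent, so averaging over them replaces each $\Pi_g$ by $2^{-|H_g|}I$. By Eq. (4), the resulting product is diagonal in the basis $|\Phi_s\rangle$, with the eigenvalues stated in the model. This proves the claim.

Now fix $s$ and $J$. Let $\alpha_g$ and $\beta_g$ be the active inputs and the outputs of segment $g$ that lie in $s$. Call $g$ *bad* if either set is nonempty. A segment that is not bad never gives an alarm. If $\beta_g\ne\emptyset$, test (a) gives an alarm with probability $1/2$. If $\alpha_g\neq\emptyset$, test (b) does. So the probability $d_g$ of no alarm, averaged over the tests, satisfies

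$$d_g\le\gamma:=5/6\qquad\text{for bad }g.\tag{7}$$

Test (c) supplies the information needed for extrapolation. For a segment with $\ell$ sites, define a polynomial in a formal variable $z$ by

$$\omega_g(z)=3\Big(\frac zq\Big)^{|H_g|}\Big(\frac{1-z/2}{1-q}\Big)^{\ell-|H_g|}$$

if test (c) was chosen, and by $\omega_g=0$ otherwise.

Multiply this by the probability $\frac13q^{|H|}(1-q)^{\ell-|H|}$ of choosing test (c) with holes $H$, and by the probability $2^{-|H|}$ of a correct guess. The product is $(z/2)^{|H|}(1-z/2)^{\ell-|H|}$, and these weights sum to one over $H$. Their weighted average of $(-1)^{|C_g\cap s|}$, taken also over the random inputs in $C_g$, is

$$h_g(z)=\mathbf 1[\alpha_g=\emptyset]\,(z-1)^{|\beta_g|}.$$

Thus $\mathbb E[\mathbf 1_{\rm alarm}\,\omega_g]=(1-h_g)/2$, and

$$\mathbb E\big[\mathbf 1_{\rm alarm}\,(1-2\omega_g(z))\big]=h_g(z)-d_g.\tag{8}$$

For a bad segment, $h_g$ is either zero or $\pm(1-z)^t$ with $t\ge1$.

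## VI. The Estimator and Its Accuracy

### A. Smoothed evaluation

Let $P$ be a Poisson variable with mean $\lambda$, and put $c_j(\lambda)=\Pr(P\ge j)$. Then $c_0=1$ and $c_j\le\mathbb E\binom Pj=\lambda^j/j!$. Define a linear functional on polynomials by

$$\Lambda_\lambda\Big[\sum_jf_jz^j\Big]=\sum_jc_j(\lambda)f_j.$$

Cauchy's bound on the coefficients gives

$$|\Lambda_\lambda[f]|\le e^{\lambda/q}\max_{|z|=q}|f(z)|.\tag{9}$$

For $t\ge1$ we have $\sum_{j\le P}(-1)^j\binom tj=(-1)^P\binom{t-1}P$. Averaging over $P$ gives $\Lambda_\lambda[(1-z)^t]=e^{-\lambda}L_{t-1}(\lambda)$, where $L_{t-1}$ is the Laguerre polynomial. The classical inequality $|L_m(\lambda)|\le e^{\lambda/2}$, valid for all $m\geq0$ and $\lambda\ge0$ [17], then yields

$$\big|\Lambda_\lambda[(1-z)^t]\big|\le e^{-\lambda/2}\qquad(t\ge1).\tag{10}$$

Set $\lambda=3M$, $k=16\lambda$ and $\mu=6k$. If $T$ is the set of segments giving an alarm in a run, define

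$$Q=\mathbf 1[\,|T|\le k\,]\;c_{|T|}(\lambda)\;\Lambda_\mu\Big[\prod_{g\in T}(1-2\omega_g)\Big],\qquad R=A\,\mathrm{sgn}(a_J)\,(1-Q).\tag{11}$$

The number $R$ is the single-run estimator of $r$. It vanishes when there is no alarm. Computing it requires only multiplying at most $k$ polynomials of degree at most $W$.

### B. The bias for fixed segments

Let $I_J(s)$ be $1$ if $s$ contains no active qubit, and $0$ otherwise. We claim that

$$\big|\mathbb E[Q\mid s,J]-I_J(s)\big|\le2e^{-\lambda/2}.\tag{12}$$

If no segment is bad, then $Q=I_J=1$. Otherwise $I_J=0$. Let $B$ be the set of bad segments, and $m=|B|\ge1$. Independence of the segments and Eq. (8) give

$$\mathbb E[Q\mid s,J]=\sum_{T\subseteq B,\;|T|\le k}c_{|T|}(\lambda)\;\Lambda_\mu\Big[\prod_{g\in T}(h_g-d_g)\Big]\prod_{g\in B\setminus T}d_g.\tag{13}$$

We will use $\binom mj\gamma^{m-j}\le6^j$, which holds because $\binom mj\gamma^{m-j}(1-\gamma)^j\le1$. Expand the product over $T$ in Eq. (13), and separate two kinds of terms.

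The terms containing no $h_g$ sum to

$$\Big(\prod_{g\in B}d_g\Big)\sum_{j\le k}(-1)^j\binom mjc_j(\lambda).$$

If the sum ran over all $j$, it would equal $\Lambda_\lambda[(1-z)^m]$. By Eqs. (7) and (10), these terms therefore contribute in magnitude at most

$$e^{-\lambda/2}+\sum_{j>k}\gamma^m\binom mj\frac{\lambda^j}{j!}\le e^{-\lambda/2}+\sum_{j>k}\frac{(5\lambda)^j}{j!}\le e^{-\lambda/2}+2^{-k}e^{10\lambda}\le e^{-\lambda/2}+e^{-\lambda}.$$

Every other term contains a nonempty product of the $h_g$. Such a product is zero or $\pm(1-z)^t$ with $t\ge1$, so Eq. (10) applies with $\mu$ in place of $\lambda$. There are fewer than $2^{|T|}$ such terms for each $T$, each with a coefficient of magnitude at most $\gamma^{m-|T|}$. Together they contribute at most

$$e^{-\mu/2}\sum_{j\le k}2^j\binom mj\gamma^{m-j}\le2\cdot12^ke^{-3k}\le2e^{-8\lambda}.$$

Since $\lambda\ge2$, the two bounds sum to less than $2e^{-\lambda/2}$. This proves Eq. (12).

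### C. Removing the cuts

Let $G_\nu$ indicate that $s$ contains no input of class $\nu$. Then $I_J=\mathbf 1[\beta=\emptyset]\prod_{\nu\in J}G_\nu$. The quantity

$$\Delta(s)=\mathbf 1[\beta=\emptyset]\prod_{\nu}\big(G_\nu-\tfrac12\big)$$

has magnitude at most $2^{-M}$. Expanding its product gives

$$\mathbf 1[s=\emptyset]=\Delta(s)+\sum_Ja_JI_J(s),$$

where $J$ ranges over the proper subsets. At $s=\emptyset$ this reads $1=2^{-M}+\sum_Ja_J$. Subtracting the two identities, we obtain

$$\Big|\mathbf 1[s\ne\emptyset]-\sum_Ja_J\big(1-I_J(s)\big)\Big|\le2^{1-M}.\tag{14}$$

By construction, $\mathbb E[R\mid s]=\sum_Ja_J(1-\mathbb E[Q\mid s,J])$. For $s\ne\emptyset$, Eqs. (12) and (14) therefore give

$$\big|\mathbb E[R\mid s]-1\big|\le2^{1-M}+2(3/2)^Me^{-3M/2}\le2^{2-M}\le\epsilon/4.$$

For $s=\emptyset$ there are no alarms, and $R=0$ exactly. The bias is thus proportional to the infidelity:

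$$|\mathbb ER-r|\le\epsilon r/4.\tag{15}$$

### D. The number of runs

On the circle $|z|=q$, using $q\le1/2$,

$$|\omega_g|\le3\Big(\frac{1+q/2}{1-q}\Big)^W\le3e^{5qW/2}=3e^{5\sqrt W/4}.$$

Hence $|1-2\omega_g|\le e^{4\sqrt W}$ there. Since $\mu/q=12k\sqrt W$, Eq. (9) gives $|Q|\le e^{16k\sqrt W}$. The choice of $q$ balances the cost $e^{O(kqW)}$ of guessing against the cost $e^{O(k/q)}$ of extrapolating.

As $k=48M$ and $R$ vanishes for $s=\emptyset$, it follows that

$$|R|\le\Gamma:=\exp\big(770\,M^{3/2}\sqrt w\big),\qquad\mathbb ER^2\le\Gamma^2r.\tag{16}$$

For the exact QFT, run the procedure for $U_w$ with

$$w=\Big\lceil\log_2\frac{4\pi n}{\epsilon r_0}\Big\rceil.$$

Write $r_*=\max(r,r_0)$. By Eq. (3), the infidelity $r_w$ with respect to $U_w$ satisfies $|r_w-r|\le\epsilon r_*/4$, so $r_w\le17r_*/16$. Equation (15), applied to $r_w$, then gives $|\mathbb ER-r|\le33\epsilon r_*/64$.

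By Eq. (16) and Chebyshev's inequality, the mean of $\lceil68\Gamma^2/(\epsilon^2r_0)\rceil$ runs is within $\epsilon r_*/4$ of $\mathbb ER$ with probability at least $3/4$. The median of $O(\log(2/\delta))$ such means has this accuracy with probability at least $1-\delta$. Its total error is then less than $\epsilon r_*$.

Substituting $M$ and $w$ gives Eq. (1). If the target already has bandwidth $w$, no truncation is needed and the same count applies with that $w$. This completes the proof of the theorem. ∎

## VII. Comparison with Unrestricted Experiments

The factor $1/r_0$ in Eq. (1) is necessary even if ancillas, entangled measurements and adaptivity are allowed. Take $r_0\le1/4$ and $\delta=1/3$. Consider the channel that applies $U$ and then, with probability $r$, applies $\sigma_z$ to the first qubit. Its infidelity is $r$. Any experiment using it $L$ times can be simulated from $L$ independent bits of mean $r$.

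The guarantee in the theorem distinguishes $r=r_0$ from $r=(1+3\epsilon)r_0$, since the allowed intervals for $\hat r$ are disjoint. The relative entropy between the corresponding bits is at most

$$\frac{(3\epsilon r_0)^2}{r_0(1-r_0)}\le12\epsilon^2r_0.$$

Success with probability $2/3$ requires total variation distance at least $1/3$. Pinsker's inequality then gives

$$L\ge\frac1{54\,\epsilon^2r_0}.$$

At fixed $\epsilon$, restricting to product states and nonadaptive local readout therefore costs at most a factor $(n/r_0)^{o(1)}$. At fixed bandwidth it costs at most a constant factor.

## VIII. Discussion

The same data determine the whole diagonal of the process matrix. To estimate $1-p(s_0)$, multiply each recorded parity by $(-1)^{|C_g\cap s_0|}$ before deciding on an alarm. In Section V this replaces $s$ by its symmetric difference with $s_0$, and the rest of the proof is unchanged. Replacing $\delta$ by $4^{-n}\delta$ shows that $n^{1+o(1)}$ runs estimate all $4^n$ diagonal entries simultaneously to any fixed additive accuracy.

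The theorem also holds when the target is preceded and followed by arbitrary single-qubit rotations, because these can be absorbed into preparation and readout. Weinstein *et al.* attributed most of the discrepancy between their experiment and their model to such rotations [1]. The fidelity achieved by any proposed correction of this kind can thus be measured at the cost in Eq. (1), without reconstructing the superoperator.

The constant in Eq. (16) has not been optimized, and it makes the bound purely asymptotic. For small registers a simpler procedure is preferable. Treat the register as one segment, choose $C\subseteq V$ uniformly, let $H$ be all the outputs outside $C$, and use

$$R=2^{|H|+1}\,\mathbf 1_{\rm alarm}.$$

The argument of Section V applies to the exact QFT in this case. Every nonempty $s$ has odd overlap with half of all sets $C$, so $\mathbb ER=r$ exactly. Moreover,

$$\mathbb ER^2\le4r\,\mathbb E\,2^{|H|}=4(3/2)^n\,r.$$

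For the three-qubit gate of Ref. [1], the variance per run is therefore at most $13.5\,r$.

The method has three main limitations. It needs single-shot readout, which liquid-state NMR does not provide. It assumes accurate single-qubit operations, so it does not remove the preparation and readout errors studied in Ref. [1]. Finally, the diagonal of the process matrix does not by itself separate coherent from decoherent errors. We also have not proved that any growth with $n$ is necessary for the exact QFT, and the dependence on $\epsilon$ may be improvable.

## IX. Conclusions

The gate fidelity of the QFT can be estimated to any fixed accuracy, under arbitrary noise, from $\exp[O(\sqrt{\log n})]$ nonadaptive runs with product inputs and single-qubit readout. The factor-of-two uncertainty of the two-basis tests can be reduced to any fixed relative error, at a cost within a subpolynomial factor of the best possible with unrestricted quantum resources.
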